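\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{A short proof of Burnside's theorem for fusion categories}
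\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

This note gives a short proof of the categorical version of Burnside's
$p^aq^b$ theorem, due to Etingof, Nikshych and Ostrik
\cite[Theorem 1.6]{ENO2}. The other two main results of that paper
(Theorems 1.3 and 1.5 there) are neither used nor reproved. We work over
$\mathbb C$, and ``dimension'' means Frobenius-Perron dimension.

A {\em $G$-extension} of a fusion category $\D$ is a fusion category with a
faithful $G$-grading whose trivial component is $\D$. A fusion category is
{\em cyclically nilpotent} if it can be built from $\Vect$ by successive
extensions by cyclic groups.

\begin{definition}[{\cite[Definition 1.2]{ENO2}}]\label{solv}
Solvability of a fusion category $\C$ is defined by either of the following
conditions:
\begin{enumerate}
\item[(i)] the Morita class of $\C$ contains a cyclically nilpotent category;
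\item[(ii)] $\C$ can be built from $\Vect$ in finitely many steps, each an
extension or an equivariantization by a group of prime order.
\end{enumerate}
\end{definition}

The two conditions are equivalent. We verify both, so we do not need this fact.

\begin{theorem}\label{main}
Let $p,q$ be primes and let $a,b\ge 0$ be integers. Every fusion category of
dimension $p^aq^b$ satisfies conditions {\rm (i)} and {\rm (ii)} of
Definition~\ref{solv}.
\end{theorem}

We deduce it from a statement about the action of the group of invertible
objects on the set of isomorphism classes of simple objects by tensor
multiplication.

\begin{theorem}\label{free}
Let $\B$ be an integral braided fusion category of dimension $p^aq^b$ whose
invertible objects act freely on its simple objects. Then $\B$ is pointed.
\end{theorem}

The freeness hypothesis is inherited by fusion subcategories, which
non-degeneracy is not. It also allows us to divide the orthogonality relation
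by the number of invertible objects before reducing modulo $p$. As a result,
Burnside's character argument has to be run only once, and it works for all
primes, including $2$.

The proof in \cite{ENO2} uses Deligne's theorem on symmetric categories,
M\"uger's factorization theorem, Burnside's theorem for groups, the nilpotency
of categories of prime power dimension, and a separate study of slightly
degenerate categories. None of these is needed here.

Section~\ref{prelim} lists the standard facts that we use.
Theorem~\ref{free} is proved in Section~\ref{sfree}, and Theorem~\ref{main} in
Section~\ref{smain}. Section~\ref{previous} compares the argument with earlier
work.

\section{Preliminaries}\label{prelim}

We write $\Irr(\C)$ for the set of isomorphism classes of simple objects of
$\C$, $d_X$ for $\FPdim(X)$, and $[V:X]$ for the multiplicity of a simple
object $X$ in $V$. Subcategories are always fusion subcategories. The
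{\em adjoint subcategory} $\C_\ad$ is generated by the objects $Y\ot Y^*$,
$Y\in\Irr(\C)$. If $g$ is invertible and $Y$ is simple, then by rigidity
\begin{equation}\label{stab}
[Y\ot Y^*:g]=\begin{cases}1&\text{if } g\ot Y\cong Y,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Dimensions (\cite[Section 8]{ENO1})}\label{dims}
Suppose that $\C$ is {\em weakly integral}, i.e., $\FPdim(\C)\in\mathbb Z$.
Then $d_X^2\in\mathbb Z$ for all simple $X$, and $\C_\ad$ is {\em integral},
i.e., its objects have integer dimensions \cite[Proposition 8.27]{ENO1}. The
dimension of any subcategory divides $\FPdim(\C)$
\cite[Proposition 8.15]{ENO1}. We equip $\C$ with the spherical structure in
which $X$ has categorical dimension $d_X$
\cite[Propositions 8.23, 8.24]{ENO1}.

A tensor functor $F:\A\to\C$ between fusion categories is {\em surjective} if
every simple object of $\C$ occurs in some $F(X)$. In that case
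\begin{equation}\label{reg}
\sum_{X\in\Irr(\A)}[F(X):\be]\,d_X=\frac{\FPdim(\A)}{\FPdim(\C)};
\end{equation}
see \cite[proof of Corollary 8.11]{ENO1} or \cite[Section 2.4]{N2}.

\subsection{The center (\cite{EGNO, DGNO})}\label{center}
Two objects of a braided category {\em centralize} each other if their squared
braiding is the identity. The objects centralizing a given object form a
subcategory. The centralizer of a subcategory $\K$ is denoted by $\K'$.

The Drinfeld center $\Z(\C)$ is a non-degenerate braided fusion category of
dimension $\FPdim(\C)^2$. The forgetful functor $F:\Z(\C)\to\C$ is surjective
and preserves dimensions. For a subcategory $\K\subset\Z(\C)$ one has
$\FPdim(\K)\FPdim(\K')=\FPdim(\C)^2$ \cite[Theorem 3.14]{DGNO}. If $\C$ is
integral, then $d_X$ divides $\FPdim(\C)$ for every simple $X\in\Z(\C)$
(\cite[Lemma 1.2]{EG}, \cite[Proposition 8.14.6]{EGNO}).

If $\B$ is braided, its braiding and its reverse braiding define two embeddings
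$\B\to\Z(\B)$. Both are sections of $F$, and their images centralize each
other. We identify $\B$ with the first image and call the second
$\B^{\rm rev}$.

\subsection{The $S$-matrix (\cite[Sections 8.10, 8.13, 8.18]{EGNO})}
Consider a weakly integral braided fusion category with braiding $c$. The
twists $\theta_X$ of its simple objects are roots of unity, and
$c_{g,g}=\theta_g\,\id$ for invertible $g$. For simple $X,Y$, the squared
braiding acts on a simple summand $W$ of $X\ot Y$ by
$\theta_W/(\theta_X\theta_Y)$. Its trace is therefore
\begin{equation}\label{S}
s_{X,Y}=s_{Y,X}=\sum_{W}[X\ot Y:W]\,d_W\,\frac{\theta_W}{\theta_X\theta_Y}.
\end{equation}
For simple $X$, the rule $h_X(Y)=s_{X,Y}/d_X$ defines a homomorphism from the
Grothendieck ring to the ring of algebraic integers, and
$h_X(Y^*)=\overline{h_X(Y)}$.

By \eqref{S}, for any object $V\ne0$ the number $h_X(V)/d_V$ is an average,
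with positive weights, of the eigenvalues of the squared braiding on $X\ot V$.
These eigenvalues are roots of unity, so
\begin{equation}\label{cent}
X\text{ centralizes }V\iff h_X(V)=d_V.
\end{equation}
Taking $V=Y\ot Y^*$ gives
\begin{equation}\label{proj}
X\text{ centralizes }Y\ot Y^*\iff |h_X(Y)|=d_Y.
\end{equation}

\subsection{Equivariantization (\cite[Section 4.2]{DGNO}, \cite{N1})}
\label{equiv}
Let $G$ be a finite group. If $\Z(\C)$ has a subcategory that is braided
equivalent to $\Rep(G)$ and on which $F$ is fully faithful, then $\C$ is the
equivariantization $\D^G$ of a fusion category $\D$ of dimension
$\FPdim(\C)/|G|$. Any equivariantization $\D^G$ is Morita equivalent to the
crossed product $\D\rtimes G$, which is a $G$-extension of $\D$
\cite[Proposition 3.2]{N1}.

\section{Proof of Theorem~\ref{free}}\label{sfree}

We need the categorical forms of the three ingredients of Burnside's proof.
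The first is the class equation. For $X\in\Irr(\Z(\B))$ put
$m_X=[F(X):\be]$, so that $m_\be=1$.

\begin{lemma}\label{class}
Let $\K$ be a subcategory of a braided fusion category $\B$, and let $\K'$ be
its centralizer in $\Z(\B)$. Then
\[
\sum_{X\in\Irr(\K')}m_Xd_X=\frac{\FPdim(\B)}{\FPdim(\K)}.
\]
\end{lemma}

\begin{proof}
The category $\K'$ has dimension $\FPdim(\B)^2/\FPdim(\K)$. It contains
$\B^{\rm rev}$, so $F:\K'\to\B$ is surjective. Apply \eqref{reg}.
\end{proof}

The other two are orthogonality and Burnside's lemma. The latter is
essentially \cite[Lemma 7.1]{ENO2}.

\begin{lemma}\label{char}
Let $X$ be a simple object of an integral braided fusion category.
\begin{enumerate}
\item[(i)] If $X$ does not centralize a subcategory $\K$, then
$\sum_{Y\in\Irr(\K)}d_Yh_X(Y)=0$.
\item[(ii)] If $Y$ is simple, $\gcd(d_X,d_Y)=1$ and $h_X(Y)\ne0$, then $X$
centralizes $Y\ot Y^*$.
\end{enumerate}
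\end{lemma}

\begin{proof}
(i) By \eqref{cent}, there is $V\in\K$ with $h_X(V)\ne d_V$. The regular
element $R=\sum_{Y\in\Irr(\K)}d_YY$ satisfies $VR=d_VR$. Applying $h_X$ gives
$h_X(R)=0$.

(ii) Choose integers $u,v$ with $ud_X+vd_Y=1$. Then
\[
\alpha:=\frac{s_{X,Y}}{d_Xd_Y}=u\,h_Y(X)+v\,h_X(Y)
\]
is a nonzero algebraic integer. By \eqref{S} it is an average of roots of
unity, so all its Galois conjugates have absolute value at most $1$. Their
product is a nonzero integer, hence $|\alpha|=1$. Now use \eqref{proj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
The hypotheses pass to subcategories. By induction on $n=\FPdim(\B)$, we may
therefore assume that every proper subcategory of $\B$ is pointed. Let $\Gamma$
be the group of invertible objects of $\B$, and suppose that $\B$ is not
pointed. Then $n/|\Gamma|$ is a divisor of $n$ greater than $1$. After
interchanging the primes if necessary, it is divisible by $q$.

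Apply Lemma~\ref{class} to the subcategory generated by $\Gamma$. The sum is
divisible by $q$, and the unit object contributes $1$. So there is a simple
object $X\ne\be$ of $\Z(\B)$ which centralizes $\Gamma$ and has $m_X>0$ and
$q\nmid d_X$. Since $d_X$ divides $n$, it is a power of $p$ (possibly $1$).
For $\K=\B$, the sum in Lemma~\ref{class} equals $1$, so only the unit object
contributes to it. Hence $X$ does not centralize $\B$.

Lemma~\ref{char}(i), applied in $\Z(\B)$, now gives
$\sum_{Y\in\Irr(\B)}d_Yh_X(Y)=0$. The terms are constant on $\Gamma$-orbits,
because $h_X(g)=1$ for $g\in\Gamma$. By freeness, every orbit has $|\Gamma|$
elements. Dividing by $|\Gamma|$, we obtain
\begin{equation}\label{key}
1+\sum_{Y\in T}d_Yh_X(Y)=0,
\end{equation}
where $T$ is a set of representatives of the orbits of non-invertible simple
objects. Since $1/p$ is not an algebraic integer, some $Y\in T$ has
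$p\nmid d_Y$ and $h_X(Y)\ne0$.

By Lemma~\ref{char}(ii), $Y\ot Y^*$ lies in the subcategory of objects of $\B$
that centralize $X$. This subcategory is proper, hence pointed. But by
\eqref{stab} and freeness, the only invertible summand of $Y\ot Y^*$ is a
single copy of $\be$. Thus $Y\ot Y^*\cong\be$, although $Y$ is not invertible.
This is a contradiction.
\end{proof}

\begin{remark}
Let $G$ be a non-abelian group of order $p^aq^b$. Theorem~\ref{free} for
$\B=\Rep(G)$ shows that $G$ has a nontrivial linear character, so
$[G,G]\ne G$. Burnside's theorem for groups follows by induction.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{smain}

\begin{proposition}\label{boson}
Let $\C$ be a fusion category of dimension $p^aq^b>1$. Then $\Z(\C)$ contains
an invertible object $g\ne\be$ with $\theta_g=1$.
\end{proposition}

\begin{proof}
Suppose not. By Section~\ref{dims}, the category $\B=\Z(\C)_\ad$ is integral,
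and its dimension divides $p^{2a}q^{2b}$. Let $\Gamma$ be its group of
invertible objects, and let $g\in\Gamma$. For any simple $Y\in\Z(\C)$ the
object $g\ot Y$ is simple, so \eqref{S} gives $|h_g(Y)|=d_Y$. By \eqref{proj},
$g$ centralizes all objects $Y\ot Y^*$, and hence all of $\B$. Therefore
\[
\theta_{g\ot Y}=\theta_g\theta_Y\qquad\text{for all } g\in\Gamma,\
Y\in\Irr(\B).
\]
Since $\theta_g\ne1$ for $g\ne\be$, the group $\Gamma$ acts freely on
$\Irr(\B)$. By Theorem~\ref{free}, $\B$ is pointed.

The same identity shows that $\theta$ is an injective homomorphism on
$\Gamma$. Its values are $\pm1$, because each $g\in\Gamma$ centralizes itself.
So $|\Gamma|\le2$. For any simple $X\in\Z(\C)$, the object $X\ot X^*$ lies in
$\B$, and by \eqref{stab} it is a sum of distinct elements of $\Gamma$. Hence
$d_X$ is $1$ or $\sqrt2$.

Formula \eqref{reg} for $F:\Z(\C)\to\C$ reads
\[
\sum_{X\in\Irr(\Z(\C))}[F(X):\be]\,d_X=p^aq^b>1.
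\]
Since $\sqrt2$ is irrational, only invertible objects contribute. So there is
an invertible $g\ne\be$ with $F(g)\cong\be$. Then $c_{g,g}$ is the
half-braiding of $g$ with the unit object of $\C$, which is the identity. Thus
$\theta_g=1$, a contradiction.
\end{proof}

The remaining step is formal. It is the prime order case of the arguments in
\cite[Propositions 2.9(i), 2.10(i) and Lemma 3.4]{ENO2}, and we give it in
full.

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $\FPdim(\C)$, the case $\C=\Vect$ being trivial. Take $g$
as in Proposition~\ref{boson}. Since $\theta_{g^{\ot k}}=\theta_g^{k^2}=1$, we
may replace $g$ by a power and assume that it has prime order $\ell$. Put
$G=\mathbb Z/\ell\mathbb Z$. A pointed braided category is determined by its
group of simple objects and the quadratic form $x\mapsto c_{x,x}$
\cite[Section 8.4]{EGNO}. So the subcategory $\E$ generated by $g$ is braided
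equivalent to $\Rep(G)$.

If $F(g)\cong\be$, the half-braiding of $g$ is a tensor automorphism of
$\id_\C$ of order $\ell$. Its values on simple objects grade $\C$ by the group
of $\ell$-th roots of unity. This grading is nontrivial, hence faithful, so
$\C$ is a $G$-extension of a proper subcategory $\D$. Otherwise $F(g)$ has
order $\ell$. Then $F$ is fully faithful on $\E$, and $\C\cong\D^G$ by
Section~\ref{equiv}. In both cases $\FPdim(\D)$ is a proper divisor of
$p^aq^b$. By induction $\D$ satisfies (i) and (ii), and so $\C$ satisfies (ii).

In both cases, again by Section~\ref{equiv}, $\C$ is Morita equivalent to a
$G$-extension $\widetilde\C$ of $\D$. Condition (i) for $\D$ gives a separable
algebra $A\in\D$ with $\Hom(\be,A)=\mathbb C$ whose category $\N$ of bimodules
in $\D$ is cyclically nilpotent. The $A$-bimodules in $\widetilde\C$ form a
fusion category Morita equivalent to $\widetilde\C$. Since $A$ has trivial
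degree, this category is $G$-graded with trivial component $\N$. The grading
is faithful, because $A\ot V\ot A$ has the same degree as $V$. So this category
is cyclically nilpotent, and $\C$ satisfies (i).
\end{proof}

\section{Relation with previous proofs}\label{previous}

1. The plan of finding $\Rep(\mathbb Z/\ell\mathbb Z)$ in the center, and of
running Burnside's argument on the $S$-matrix, is that of \cite{ENO2}.
Expositions of that proof appear in \cite[Section 6]{N2} and
\cite[Section 9.15]{EGNO}.

In \cite{ENO2} the argument is first run for non-degenerate categories
(Corollary 7.2). This gives a symmetric subcategory, and then an invertible
object through the theorems of Deligne and Burnside (Proposition 8.2). That
object may generate the category of super vector spaces. The argument is
therefore run again for slightly degenerate categories (Proposition 7.4), where
it requires $p$ to be odd, and Corollary 2.8 and Proposition 8.3 supply an
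object of odd prime power dimension. Both runs are inductions that split off
non-degenerate factors.

Here all of these steps are replaced by Theorem~\ref{free}. What is new is the
formulation in terms of a free action, together with the choice of an object
$X$ centralizing $\Gamma$ in the center of a minimal counterexample. This
choice is what leads to \eqref{key}.

2. Cohen and Westreich carried Burnside's argument on conjugacy classes of
prime power size over to semisimple quasitriangular Hopf algebras
\cite[Theorem 4.5]{CW1}. The case $\Gamma=1$ of our proof of
Theorem~\ref{free} is a categorical form of that argument. They also proved a
$p^aq^b$ theorem for such Hopf algebras, with a different notion of solvability
\cite[Theorem 3.11]{CW2}.

3. The class equation for fusion categories is \cite[Proposition 5.7]{ENO1}.
The last paragraph of the proof of Proposition~\ref{boson} follows its use in
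\cite[Theorem 8.28]{ENO1}. Burciu \cite[Proposition 2.4]{Bu} proves a
refinement of Lemma~\ref{class} for pseudo-unitary categories. The observation
that a transparent invertible object of twist $-1$ fixes no simple object goes
back to M\"uger \cite[Lemma 5.4]{M}; see also
\cite[Proposition 2.6(i)]{ENO2}. Passing to the adjoint subcategory in order to
find Tannakian subcategories is a device used by Natale \cite{Na}.

\begin{thebibliography}{DGNO}

\bibitem[Bu]{Bu} S.~Burciu,
\textit{An It\^o--Michler type theorem and the prime class graph of weakly
integral braided fusion categories}, arXiv:2611.04942.

\bibitem[CW1]{CW1} M.~Cohen, S.~Westreich,
\textit{Character tables and normal left coideal subalgebras},
arXiv:1212.5785.

\bibitem[CW2]{CW2} M.~Cohen, S.~Westreich,
\textit{Solvability for semisimple Hopf algebras via integrals},
arXiv:1604.07550.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik,
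\textit{On braided fusion categories I},
Selecta Math.\ \textbf{16} (2010), 1--119.

\bibitem[EG]{EG} P.~Etingof, S.~Gelaki,
\textit{Some properties of finite-dimensional semisimple Hopf algebras},
Math.\ Res.\ Lett.\ \textbf{5} (1998), 191--197.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{Tensor categories}, Math.\ Surveys Monogr.\ \textbf{205}, AMS, 2015.

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych, V.~Ostrik,
\textit{On fusion categories}, Ann.\ of Math.\ \textbf{162} (2005), 581--642.

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, V.~Ostrik,
\textit{Weakly group-theoretical and solvable fusion categories},
Adv.\ Math.\ \textbf{226} (2011), 176--205; arXiv:0809.3031.

\bibitem[M]{M} M.~M\"uger,
\textit{Galois theory for braided tensor categories and the modular closure},
Adv.\ Math.\ \textbf{150} (2000), 151--201.

\bibitem[Na]{Na} S.~Natale,
\textit{On weakly group-theoretical non-degenerate braided fusion categories},
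arXiv:1301.6078.

\bibitem[N1]{N1} D.~Nikshych,
\textit{Non group-theoretical semisimple Hopf algebras from group actions on
fusion categories}, Selecta Math.\ \textbf{14} (2008), 145--161.

\bibitem[N2]{N2} D.~Nikshych,
\textit{Morita equivalence methods in classification of fusion categories},
arXiv:1208.0840.

\end{thebibliography}

\end{document}
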